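\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}{Property}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Large Deviations for Last Passage Percolation]{A Short Proof of the Metric Level Large Deviation Bounds for Last Passage Percolation}
\author{Claude}
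\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation bounds at speed $n$ for planar last passage times, regarded as a random function of both endpoints in the topology of hypo-convergence. These bounds were formulated by Agarwal \cite{Ag25}. That statement needs one correction: its space of metrics is not closed, so closures and compactness must be understood in the surrounding space of upper semi-continuous functions. We show that no rate function satisfies the uncorrected statement, and we prove the corrected one for all non-negative weights with an exponential moment. The proof represents geodesics by measures on chains and rests on a single uncrossing lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Attach i.i.d.\ non-negative weights $w_z$ with law $\mu$ to the sites of $\bZ^2$. Our only standing assumption is that
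\begin{equation}\label{eq:moment}
\bE\, e^{\theta w_z}<\infty\quad\text{for some }\theta>0 .
\end{equation}
Order the plane coordinatewise, and write $p<q$ if $p\le q$ and $p\neq q$. A \emph{chain} is a totally ordered subset of $\bR^2$. A \emph{rectangle} is a set $R=[p,q]=\{z:p\le z\le q\}$ with $p\le q$. It may be a segment or a point, and its side vector is $v_R=q-p$. The rectangles form a closed subset $\cR$ of $\bR^4$. Let $T(R)$ be the largest total weight of a chain in $R\cap\bZ^2$. This is the usual last passage time from $\lceil p\rceil$ to $\lfloor q\rfloor$, and it is zero if $R$ contains no site. We study
\[
T_n(R):=T(nR)/n .
\]

Let $\cU$ be the space of upper semi-continuous functions $\cR\to[0,\infty]$ with the topology of hypo-convergence. It is compact and metrizable. The \emph{metrics} are the functions $e\in\cU$ such that
\begin{equation}\label{eq:triangle}
e([p,q])\ge e([p,r])+e([r',q])\qquad\text{whenever }p\le r<r'\le q .
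\end{equation}
They form a subspace $\cE$, which contains every realization of $T_n$. Up to a linear change of coordinates, this is the space used in \cite{Ag25}. Nothing below changes if metrics are required to be finite.

Three standard facts about a single passage time enter the proof. Section~\ref{s:properties} derives them from \eqref{eq:moment}. Put $\one=(1,1)$ and $|v|=|v_1|+|v_2|$. For $v\in[0,\infty)^2$, let $L(v)$ be the passage time of a block of $\lfloor v_1\rfloor\times\lfloor v_2\rfloor$ sites, with $L(v)=0$ for an empty block. The first fact is the law of large numbers.

\begin{property}\label{P1}
There is a continuous, superadditive, positively homogeneous function $F:[0,\infty)^2\to[0,\infty)$ such that $\bE L(v)\le F(v)$ for all $v$, and $L(tv)/t\to F(v)$ in $L^1$ as $t\to\infty$ when $v_1,v_2>0$.
\end{property}

The typical metric is therefore $d(R):=F(v_R)$. The second fact describes the cost of raising one passage time.

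\begin{property}\label{P2}
There is a function $J:[0,\infty)^2\times\bR\to[0,\infty]$ with the following properties.
\begin{enumerate}[(i)]
\item We have $\bP(L(v)\ge a)\le e^{-J(v,a)}$ and, for every $s>0$,
\[
\liminf_{n\to\infty}\frac1n\log\bP\big(L(n(v+s\one))\ge n(a-s)\big)\ge -J(v,a).
\]
\item $J$ is subadditive, positively homogeneous, non-increasing in $v$ and non-decreasing in $a$. Moreover, $J(v+s\one,a-s)\uparrow J(v,a)$ as $s\downarrow0$.
\item $J(v,F(v))=0$, and for every $\eta>0$ there is $c_\eta>0$ such that
\[
J(v,b)\ge J(v,a)+c_\eta\,(b-a-\eta|v|)\qquad\text{whenever }b\ge a\ge F(v).
\]
\end{enumerate}
\end{property}

The third says that a passage time cannot be lowered at this speed.

\begin{property}\label{P3}
If $U\in\cR$ has non-empty interior and $a<d(U)$, then $\frac1n\log\bP(T_n(U)\le a)\to-\infty$.
\end{property}

Our main result is the following.

\begin{theorem}\label{thm:ldp}
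There is a lower semi-continuous function $I:\cU\to[0,\infty]$ such that, for every Borel set $A\subseteq\cE$,
\begin{equation}\label{eq:ldp}
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac1n\log\bP(T_n\in A)\le\limsup_{n\to\infty}\frac1n\log\bP(T_n\in A)\le-\inf_{\bar A}I .
\end{equation}
Here $A^\circ$ is the interior in $\cE$ and $\bar A$ is the closure in $\cU$. The sets $I^{-1}([0,a])$ are compact, and $I^{-1}(0)=\{d\}$. Finally, $I$ is strictly increasing: if $e\in\cE$ has $I(e)<\infty$, then $I(f)>I(e)$ for every $f\in\cU$ with $f\ge e$ and $f\ne e$.
\end{theorem}

The main theorem of \cite{Ag25} makes these assertions for weights with unbounded support, but with closures and compactness taken in $\cE$. It relies on a lemma in \cite[Section 4]{Ag25} stating that $\cE$ is closed. If that were so, Theorem~\ref{thm:ldp} restricted to $\cE$ would be exactly the theorem of \cite{Ag25}. However, two heavy horizontal segments that no path can visit together may line up in the limit, and the limit then violates \eqref{eq:triangle}. As a result, the statement in \cite{Ag25} is false as written, whatever the choice of rate function.

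\begin{proposition}\label{prop:false}
Let $\mu$ have unbounded support. Suppose that $\tilde I:\cE\to[0,\infty]$ satisfies the upper bound in \eqref{eq:ldp} with closures taken in $\cE$. Then $\tilde I$ has a non-compact sublevel set, and $\tilde I$ violates the lower bound in \eqref{eq:ldp}.
\end{proposition}

The correction makes no difference when the closure of $A$ in $\cE$ is compact. It also makes no difference for upper tail events. Call $B\subseteq\cU$ \emph{increasing} if $f\in B$ and $f\le g\in\cU$ imply $g\in B$.

\begin{corollary}\label{cor:increasing}
If $B\subseteq\cU$ is increasing, then $\inf_BI=\inf_{B\cap\cE}I$. In particular, if $B$ is also closed, then $\limsup_n\frac1n\log\bP(T_n\in B)\le-\inf_{B\cap\cE}I$.
\end{corollary}

Beyond this, we claim no lower bound at points of $\cU\setminus\cE$. In particular, we do not assert a two-sided principle on the closure of $\cE$.

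Metric level upper tail large deviations were obtained for the directed landscape by Das, Dauvergne and Vir\'ag \cite{DDV24}, whose framework is adapted to the lattice in \cite{Ag25}. Verges \cite{Ver24b} proved the analogous principle for first passage percolation when all exponential moments are finite. We take two ideas from \cite{DDV24,Ag25}. The rate is a supremum of one-point costs over disjoint regions, and the lower bound comes from planting large weights and then excluding overshoot by strict monotonicity. Adding geodesics one at a time while keeping them disjoint is the idea behind the networks of \cite{DDV24,Ag25} and the highways of \cite{Ver24a,Ver24b}.

The simplification comes from treating a geodesic as a measure on a chain. The existence of such measures passes to limits by weak compactness, and atoms need no separate treatment. One uncrossing lemma then gives both the finite approximation and the strict monotonicity. This replaces the composition law, the rightmost geodesics, the complete networks and the structure theorem of \cite{Ag25}. We also need neither the FKG inequality nor the continuity of $J$, and bounded weights are allowed. No result of \cite{Ag25,DDV24,Ver24a,Ver24b} is used.

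\subsection*{Organization of Paper}
Section~\ref{s:pre} recalls the topology, and Section~\ref{s:rate} defines $I$. Section~\ref{s:packings} contains the uncrossing lemma and its two consequences. Sections~\ref{s:upper} and~\ref{s:lower} complete the proof of Theorem~\ref{thm:ldp}. Proposition~\ref{prop:false} and Corollary~\ref{cor:increasing} are proved in Section~\ref{s:closure}, and the three properties in Section~\ref{s:properties}.

\section{Preliminaries}\label{s:pre}

\subsection*{Hypo-convergence}
The topology of $\cU$ is generated by the sets $\{f:\sup_Kf<a\}$ and $\{f:\sup_Gf>a\}$, where $K\subseteq\cR$ is compact and $G\subseteq\cR$ is open. It is compact and metrizable, and $f_k\to f$ if and only if the following hold for every $R\in\cR$:
\begin{enumerate}[(H1)]
\item $\limsup_kf_k(R_k)\le f(R)$ whenever $R_k\to R$;
\item $f_k(R_k)\to f(R)$ for some sequence $R_k\to R$.
\end{enumerate}
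These facts hold for extended real valued functions on any locally compact, second countable Hausdorff space; see \cite[Theorem 2.76, Corollary 2.79]{Att84} and \cite{DSW83}. The non-negative functions form a closed subset by (H1). Note that $\{f:f(R)\ge a\}$ is closed for each $R$.

\subsection*{Notation}
Write $R=[R^-,R^+]$ and $R^s=[R^--s\one,R^++s\one]$. A \emph{packing} is a finite family of pairwise disjoint rectangles. Write $R\prec R'$ if $R^+<(R')^-$. A \emph{string in} $U$ is a finite family of subrectangles of $U$ that is totally ordered by $\prec$. Packings and strings may be empty. If each member of a string is replaced by a string inside it, the result is again a string.

By induction, \eqref{eq:triangle} is equivalent to
\begin{equation}\label{eq:string}
e(U)\ge\sum_{R\in S}e(R)\qquad\text{for every string $S$ in $U$.}
\end{equation}
In particular, metrics are monotone under inclusion. A string $S$ in $U$ has $\sum_{R\in S}v_R\le v_U$. Hence $d\in\cE$, and Property~\ref{P2} gives
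\begin{equation}\label{eq:subadd}
J(v_U,a)\le\sum_{R\in S}J(v_R,a_R)\qquad\text{whenever }a\le\sum_{R\in S}a_R .
\end{equation}
Counting the rows and columns of $nR$, we also have
\begin{equation}\label{eq:sandwich}
\bP\big(L(nv_R)\ge na\big)\le\bP\big(T_n(R)\ge a\big)\le\bP\big(L(nv_R+\one)\ge na\big)\le e^{-nJ(v_R+\one/n,\,a)} .
\end{equation}

\section{The Rate Function}\label{s:rate}

A lattice path is described by the measure that records where it collects its weight. We use this to define geodesics in the limit.

\begin{definition}\label{def:geo}
A function $f:\cR\to[0,\infty]$ is \emph{geodesic} if, for every $U\in\cR$ and every real $a<f(U)$, there is a finite Borel measure $\nu$ whose support is a chain in $U$, such that
\[
\nu(U)>a\qquad\text{and}\qquad\nu(R)\le f(R)\quad\text{for all }R\in\cR .
\]
\end{definition}

Geodesic functions are monotone under inclusion, since $f(U')\ge\nu(U')>a$ when $U'\supseteq U$. Each $T_n$ is geodesic: take $\nu=\frac1n\sum_{z\in\pi}w_z\delta_{z/n}$, where $\pi$ is an optimal chain in $nU$. So is $d$: spread mass $d(U)$ uniformly along the diagonal of $U$.

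\begin{lemma}\label{lem:closed}
Suppose that geodesic functions $f_k$ and a function $f\in\cU$ satisfy \textup{(H1)} and \textup{(H2)}. Then $f$ is geodesic. In particular, the geodesic functions in $\cU$ form a closed set.
\end{lemma}

\begin{proof}
Let $0\le a<b<f(U)$. By (H2), there are $U_k\to U$ with $f_k(U_k)>b$ for large $k$. Take the corresponding measures $\nu_k$, scaled down to have mass $b$. Their supports lie in a bounded set, so along a subsequence they converge weakly to a measure $\nu$ of mass $b$. Each point of the support of $\nu$ is a limit of points of the supports of the $\nu_k$. Hence that support is a chain in $U$. For $R\in\cR$ and $s>0$, the portmanteau theorem and (H1) give
\[
\nu(R)\le\liminf_k\nu_k(R^s)\le\limsup_kf_k(R^s)\le f(R^s).
\]
Let $s\downarrow0$ and use the upper semi-continuity of $f$.
\end{proof}

For any $f:\cR\to[0,\infty]$, define
\[
\Theta(f):=\sup\Big\{\sum_{R\in\cP}J(v_R,a_R)\;:\;\cP\text{ a packing},\ a_R\in\bR,\ a_R\le f(R)\Big\}.
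\]
This is the preliminary rate function of \cite{Ag25}, written so that points are allowed. For $f\in\cU$, set
\[
I(f):=\begin{cases}\Theta(f)&\text{if $f$ is geodesic and $f\ge d$,}\\ \infty&\text{otherwise.}\end{cases}
\]
By Property~\ref{P2}(ii), the supremum leaves some room. If $M<\Theta(f)$, there are a packing $\cP$, numbers $a_R<f(R)$ and $s>0$ such that
\begin{equation}\label{eq:room}
\text{the rectangles $R^s$, $R\in\cP$, are disjoint}\qquad\text{and}\qquad\sum_{R\in\cP}J(v_R+3s\one,a_R)>M .
\end{equation}
Applying Property~\ref{P2}(iii) to a single rectangle gives
\begin{equation}\label{eq:finite}
f(U)\le d(U)+\eta|v_U|+\Theta(f)/c_\eta\qquad\text{for all }U\in\cR,\ \eta>0 .
\end{equation}
Thus $f$ is finite if $\Theta(f)<\infty$, and $f\le d$ if $\Theta(f)=0$. Since $\Theta(d)=0$, we conclude that $I^{-1}(0)=\{d\}$.

\section{Packings and Metrics}\label{s:packings}

For a packing $\cP$, let $f_\cP(U)$ be the largest value of $\sum_{R\in S}f(R)$ over strings $S\subseteq\cP$ in $U$. The next lemma says that a packing can be rearranged to carry one more geodesic, at almost no loss to its old members.

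\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $e$ and $f$ be geodesic functions. Let $\cP$ be a packing, with numbers $a_R<e(R)$ for $R\in\cP$. Let $U\in\cR$ and $a<f(U)$. Then there is a packing $\cQ$ such that
\[
f_\cQ(U)>a\qquad\text{and}\qquad e_\cQ(R)>a_R\quad\text{for all }R\in\cP .
\]
\end{lemma}

\begin{proof}
Definition~\ref{def:geo} provides a measure $\nu$ for $(f,U,a)$ and a measure $\nu_R$ for each $(e,R,a_R)$. Their supports are compact chains $\gamma\subseteq U$ and $\gamma_R\subseteq R$. A non-empty compact chain has a least point $p$ and a greatest point $q$, and we say that it \emph{spans} $[p,q]$. Let $H_R\subseteq R\cap U$ be the rectangle spanned by $\gamma\cap\gamma_R$, or the empty set if these chains do not meet. Put $H=\bigcup_RH_R$.

The sets $\gamma\setminus H$, $\gamma_R\setminus H$ and $H_R$, for $R\in\cP$, are pairwise disjoint. By inner regularity, there are compact sets $C\subseteq\gamma\setminus H$ and $C_R\subseteq\gamma_R\setminus H$ with
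\begin{equation}\label{eq:mass}
\nu(C\cup H)>a,\qquad\nu_R(C_R\cup H_R)>a_R .
\end{equation}
Let $\rho>0$ be smaller than the $\ell^1$ distance between any two of the compact sets $C$, $C_R$, $H_R$. Cut the plane into strips by a locally finite family of lines $z_1+z_2=t$, with consecutive values of $t$ less than $\rho/2$ apart. Choose these lines to have measure zero for $\nu$ and for every $\nu_R$. After shrinking $C$ and the $C_R$ while keeping \eqref{eq:mass}, we may assume that they miss the lines. The strips then cut each of these sets into finitely many compact chains, which we call pieces.

Let $\cQ$ consist of the non-empty $H_R$ and the rectangles spanned by the pieces. The rectangle spanned by a piece lies in the same open strip as the piece, and has diameter less than $\rho/2$. So rectangles from different pieces of one set are disjoint. All other pairs in $\cQ$ are disjoint by the choice of $\rho$. Thus $\cQ$ is a packing.

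Two disjoint rectangles $[p,q]$ and $[p',q']$ with all four corners on one chain are ordered by $\prec$. Indeed, otherwise $p'\le q$ and $p\le q'$, and they would intersect. Hence the non-empty $H_R$, together with the rectangles coming from $C$, form a string in $U$. This string covers $C\cup H$, so $f_\cQ(U)\ge\nu(C\cup H)>a$. In the same way, $H_R$ and the rectangles coming from $C_R$ form a string in $R$, so $e_\cQ(R)\ge\nu_R(C_R\cup H_R)>a_R$.
\end{proof}

Taking $f=e$ shows that one packing can carry any finite number of geodesics.

\begin{corollary}\label{cor:skeleton}
Let $e$ be geodesic, and let $a_j<e(U_j)$ for $1\le j\le N$. Then there is a packing $\cP$ with $e_\cP(U_j)>a_j$ for all $j$.
\end{corollary}

\begin{proof}
We use induction on $N$, starting from the empty packing. Suppose that $\cP$ works for all $j<N$, with strings $S_j$. Choose $a_R<e(R)$ such that $\sum_{R\in S_j}a_R>a_j$ for all $j<N$. Apply Lemma~\ref{lem:uncross} with $f=e$, $U=U_N$ and $a=a_N$. The resulting packing $\cQ$ works for $j=N$. It also works for $j<N$, because $e_\cQ(U_j)\ge\sum_{R\in S_j}e_\cQ(R)$.
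\end{proof}

Taking $f\ge e$ gives strict monotonicity in a quantitative form.

\begin{proposition}\label{prop:strict}
Let $e$ and $f$ be geodesic functions with $d\le e\le f$ and $\Theta(f)<\infty$. Suppose that $e$ satisfies \eqref{eq:string}. Then, for all $U\in\cR$ and $\eta>0$,
\[
\Theta(f)\ge\Theta(e)+c_\eta\big(f(U)-e(U)-\eta|v_U|\big).
\]
In particular, $\Theta(f)>\Theta(e)$ unless $f=e$.
\end{proposition}

\begin{proof}
Both functions are finite by \eqref{eq:finite}. Take any packing $\cP$, any $a_R<e(R)$ and any $a<f(U)$, and let $\cQ$ be given by Lemma~\ref{lem:uncross}. Each $R\in\cP$ contains a string from $\cQ$ whose $e$-values add up to more than $a_R$. Different $R$ use different members of $\cQ$, so \eqref{eq:subadd} gives
\[
\sum_{Q\in\cQ}J(v_Q,e(Q))\ge\sum_{R\in\cP}J(v_R,a_R).
\]
Let $S\subseteq\cQ$ be a string in $U$ with $\sum_{Q\in S}f(Q)>a$. We use Property~\ref{P2}(iii) for the members of $S$, and the monotonicity of $J$ for the rest of $\cQ$:
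\begin{align*}
\Theta(f)\ge\sum_{Q\in\cQ}J(v_Q,f(Q))
&\ge\sum_{Q\in\cQ}J(v_Q,e(Q))+c_\eta\sum_{Q\in S}\big(f(Q)-e(Q)-\eta|v_Q|\big)\\
&\ge\sum_{R\in\cP}J(v_R,a_R)+c_\eta\big(a-e(U)-\eta|v_U|\big).
\end{align*}
The last step uses \eqref{eq:string} for $e$. Now take the supremum over $\cP$, $(a_R)$ and $a$, using \eqref{eq:room}. If $f(U)>e(U)$ for some $U$, a small $\eta$ gives $\Theta(f)>\Theta(e)$.
\end{proof}

This proves the last assertion of Theorem~\ref{thm:ldp}.

\section{Proof of Upper Bound}\label{s:upper}

Since $\cU$ is compact, a local estimate is enough.

\begin{lemma}\label{lem:local}
Let $e\in\cU$ and let $M<I(e)$ be real. Then $e$ has an open neighbourhood $O$ in $\cU$ such that $I>M$ on $O$ and $\bP(T_n\in O)\le e^{-nM}$ for all large $n$.
\end{lemma}

\begin{proof}
If $e$ is not geodesic, let $O$ be the set of all non-geodesic functions in $\cU$. It is open by Lemma~\ref{lem:closed}, it never contains $T_n$, and $I=\infty$ on it.

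If $e(U)<a<d(U)$ for some $U$ and $a$, then $e(U^s)<a<d(U^s)$ for some $s>0$. Let $O=\{f:f(U^s)<a\}$. Again $I=\infty$ on $O$, and Property~\ref{P3} bounds the probability.

Otherwise $\Theta(e)=I(e)>M$. Take $\cP$, $(a_R)$ and $s$ as in \eqref{eq:room}. Let $G_R$ be the open set of rectangles contained in the interior of $R^s$, and put
\[
O=\Big\{f:\sup_{G_R}f>a_R\text{ for all }R\in\cP\Big\}.
\]
This set is open and contains $e$. A geodesic $f\in O$ is monotone, so $f(R^s)>a_R$ for all $R\in\cP$. Since $R^s$ has side vector $v_R+2s\one$, it follows that $\Theta(f)>M$. Thus $I>M$ on $O$. The variables $T_n(R^s)$ are independent, so for $n\ge1/s$ the bound \eqref{eq:sandwich} gives
\[
\bP(T_n\in O)\le\prod_{R\in\cP}\bP\big(T_n(R^s)\ge a_R\big)\le\exp\Big(-n\sum_{R\in\cP}J(v_R+3s\one,a_R)\Big)\le e^{-nM}.\qedhere
\]
\end{proof}

The lemma shows that $I$ is lower semi-continuous, so its sublevel sets are compact. Now let $C\subseteq\cU$ be closed and let $M<\inf_CI$. Finitely many of the neighbourhoods above cover $C$. Letting $M\uparrow\inf_CI$, we obtain
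\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\log\bP(T_n\in C)\le-\inf_CI .
\end{equation}
With $C=\bar A$, this is the upper bound in \eqref{eq:ldp}.

\section{Proof of Lower Bound}\label{s:lower}

We first make $T_n$ almost as large as $e$ on finitely many rectangles.

\begin{lemma}\label{lem:plant}
Let $I(e)<\infty$. For $1\le j\le N$, let $a_j<e(U_j)$ and $s_j>0$. Then
\[
\liminf_{n\to\infty}\frac1n\log\bP\big(T_n(U_j^{s_j})\ge a_j\text{ for all }j\big)\ge-I(e).
\]
\end{lemma}

\begin{proof}
Let $\cP=\{R_1,\dots,R_k\}$ be the packing from Corollary~\ref{cor:skeleton}. Number it by increasing coordinate sum of the lower corner, so that $R_i\prec R_l$ implies $i<l$. For $s>0$, put
\[
\hat R_i=\big[R_i^-+2is\one,\;R_i^++(2i+1)s\one\big].
\]
This rectangle has side vector $v_{R_i}+s\one$, and $R_i\prec R_l$ implies $\hat R_i\prec\hat R_l$. Fix $s$ so small that the $\hat R_i$ are disjoint, $(2k+1)s\le s_j$, and $e_\cP(U_j)-ks\ge a_j$ for all $j$. Then every string from $\cP$ in $U_j$ becomes a string in $U_j^{s_j}$.

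Suppose that $T_n(\hat R_i)\ge e(R_i)-s$ for all $i$. Applying \eqref{eq:string} to $T_n$ gives $T_n(U_j^{s_j})\ge a_j$ for all $j$. These $k$ conditions are independent. By \eqref{eq:sandwich} and Property~\ref{P2}(i), the lower limit in the statement is therefore at least
\[
-\sum_{i=1}^kJ(v_{R_i},e(R_i))\ge-\Theta(e)=-I(e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:ldp}]
Let $e\in A^\circ$ have $I(e)<\infty$. Choose an open set $O\subseteq\cU$ with $e\in O\cap\cE\subseteq A$. Consider the closed sets
\[
\cU\setminus O,\qquad\{f:I(f)\le I(e)+\kappa\},\qquad\{f:f(U^s)\ge a\},
\]
where $\kappa,s>0$, $U\in\cR$ and $a<e(U)$. A function $f$ in all of them has $f\ne e$ and $I(f)\le I(e)$. It also has $f\ge e$, by upper semi-continuity. Proposition~\ref{prop:strict} rules this out.

By compactness, finitely many of these sets already have empty intersection. Hence there are $\kappa>0$ and a finite intersection $C$ of sets of the third kind such that $I>I(e)+\kappa$ on $C\setminus O$. Since $T_n\in\cE$, Lemma~\ref{lem:plant} and \eqref{eq:upper} give
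\[
\bP(T_n\in A)\ge\bP(T_n\in C)-\bP(T_n\in C\setminus O)\ge e^{-nI(e)-o(n)}-e^{-n(I(e)+\kappa)+o(n)} .
\]
Thus $\liminf_n\frac1n\log\bP(T_n\in A)\ge-I(e)$. This completes the proof of Theorem~\ref{thm:ldp}.
\end{proof}

\section{The Role of the Closure}\label{s:closure}

The argument for the closedness of $\cE$ in \cite{Ag25} enlarges two ordered rectangles and then applies the triangle inequality to them. If the rectangles lie on one horizontal line, their enlargements are no longer ordered. The following example exploits this.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Let $V=[-1,4]\times[-1,1]$ and $K=d(V)+1$. Since the support of $\mu$ is unbounded, there is $b>2K+2$ with $\alpha:=\mu([b,b+1])>0$. Put
\[
X=[0,1]\times\{0\},\qquad X_n=[0,1]\times\{1/n\},\qquad Y=[2,3]\times\{0\}.
\]
For $n\ge2$, let $A_n$ be the set of $f\in\cE$ such that
\begin{enumerate}[(a)]
\item $f(X_n)\ge b$ and $f(Y)\ge b$;
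\item $f(R)\le3b/2$ for every rectangle $R$ in the interior of $V$;
\item $f(R)=0$ for every rectangle $R\subseteq(0,1/n)^2$.
\end{enumerate}
Each $A_n$ is closed in $\cE$. Let $B_k=\bigcup_{n\ge k}A_n$.

Suppose that $f_i\in A_{n_i}$, $n_i\to\infty$ and $f_i\to f$ in $\cU$. By (H1) we have $f(X)\ge b$ and $f(Y)\ge b$, while (H2) gives $f([0,3]\times\{0\})\le3b/2$. Since $X\prec Y$, it follows that $f\notin\cE$. Therefore the sets $B_k$ are closed in $\cE$, and their intersection is empty.

Next, consider the event that the $2n+2$ weights in $nX_n\cup nY$ all lie in $[b,b+1]$, and that no chain in $nV$ collects more than $Kn$ from the other sites. By independence and Property~\ref{P1}, it has probability at least $\alpha^{2n+2}/2$ for large $n$. No chain meets both $nX_n$ and $nY$, because the first lies strictly above and to the left of the second. So on this event, for large $n$,
\[
T_n(V)\le(b+1)(1+1/n)+K\le3b/2 .
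\]
Conditions (a) and (c) hold as well, so $T_n\in A_n$. The assumed upper bound now yields
\begin{equation}\label{eq:cheap}
\inf_{B_k}\tilde I\le-2\log\alpha\qquad\text{for every }k\ge2 .
\end{equation}
Thus $\{\tilde I\le1-2\log\alpha\}$ meets every member of a decreasing sequence of closed sets with empty intersection. It is not compact.

Finally, let $f\in B_2$. By (c), there is a rectangle $U$ with non-empty interior and $f(U)=0<d(U)$. The open set $\{g\in\cE:g(U)<d(U)/2\}$ contains $f$, and its probability decays superexponentially by Property~\ref{P3}. The lower bound would therefore force $\tilde I=\infty$ on $B_2$, contradicting \eqref{eq:cheap}.
\end{proof}

In this example, joining the two segments would produce a larger function that is a metric. The next proof shows that such a repair is always possible and leaves the rate unchanged.

\begin{proof}[Proof of Corollary~\ref{cor:increasing}]
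Let $I(f)<\infty$. By \eqref{eq:upper}, both claims follow if we find $e\in\cE$ with $e\ge f$ and $I(e)=I(f)$. Define
\[
e(U)=\sup\Big\{\sum_{R\in S}f(R):S\text{ a string in }U\Big\}.
\]
Then $e\ge f\ge d$, and $e$ satisfies \eqref{eq:string}. Replacing the members of a packing by strings and using \eqref{eq:subadd} and \eqref{eq:room}, we get $\Theta(e)=\Theta(f)$. The function $e$ is also geodesic. Indeed, given a string $S$, add up the measures that Definition~\ref{def:geo} provides for $f$ on its members. The sum is supported on a chain. It gives a rectangle $R'$ mass at most $\sum f(R\cap R')\le e(R')$, where the sum runs over those $R\in S$ that meet $R'$.

It remains to check that $e$ is upper semi-continuous. Let $g(U)=\lim_{s\downarrow0}e(U^s)$, so that $g\in\cU$ and $g\ge e$. The constant sequence $e$ satisfies (H1) and (H2) with limit $g$, so $g$ is geodesic by Lemma~\ref{lem:closed}. Since $e(R^s)\ge g(R)$, applying \eqref{eq:room} to $g$ shows that $\Theta(g)\le\Theta(e)$. Proposition~\ref{prop:strict} gives $g=e$.
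\end{proof}

\section{Discussion on Properties}\label{s:properties}

The facts in this section are standard; compare \cite{Kes86,GS13,ABGS25} and \cite{Ag25}. We include the arguments because we use them in a slightly different form. Placing two blocks corner to corner shows that $L(v+v')$ stochastically dominates the sum of independent copies of $L(v)$ and $L(v')$.

\begin{proof}[Proof of Property~\ref{P1}]
Martin \cite[Propositions 2.1 and 2.2, Theorem 2.3]{Mar04} proves the following whenever $\int_0^\infty\bP(w_z>x)^{1/2}\,dx<\infty$. The passage time from the origin to $\lfloor nv\rfloor$, divided by $n$, converges almost surely and in $L^1$. The limit $F(v)$ is finite, homogeneous, superadditive and continuous on $[0,\infty)^2$. By monotonicity, the same limit holds for $L(tv)/t$ when $v_1,v_2>0$. Letting $k\to\infty$ in $\bE L(v)\le\bE L(kv)/k$ gives $\bE L(v)\le F(v)$.
\end{proof}

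\begin{proof}[Proof of Property~\ref{P2}]
The function $j(v,a)=-\log\bP(L(v)\ge a)$ is subadditive, non-increasing in $v$ and non-decreasing in $a$. With $t$ ranging over the reals, define
\[
J_s(v,a)=\limsup_{t\to\infty}\frac1t\,j\big(t(v+s\one),t(a-s)\big),\qquad J=\sup_{s>0}J_s=\lim_{s\downarrow0}J_s .
\]
The lower bound in (i) holds by definition. For large $t$ and $k=\lfloor t\rfloor$, we have
\[
j\big(t(v+s\one),t(a-s)\big)\le j(kv,ka)\le k\,j(v,a).
\]
So $J\le j$, which is the upper bound in (i). Part (ii) follows from the monotonicity of $j$ and the relations
\begin{gather*}
J_{2s}(v+v',a+a')\le J_s(v,a)+J_s(v',a'),\\
J_{\lambda s}(\lambda v,\lambda a)=\lambda J_s(v,a),\qquad J_r(v+s\one,a-s)=J_{r+s}(v,a).
\end{gather*}
Property~\ref{P1} gives $J(v,F(v))=0$.

For the rest of (iii), we claim that for each $\eta>0$ there is $c>0$ such that
\begin{equation}\label{eq:mgf}
\log\bE\,e^{cL(v)}\le c\,(F(v)+\eta|v|)\qquad\text{for all }v .
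\end{equation}
Granting this, Markov's inequality and the continuity of $F$ give $J(v,F(v)+x)\ge c\,(x-\eta|v|)$. By (ii), the function $\phi(x)=J(v,F(v)+x)$ is convex, and $\phi(0)=0$. Hence $\phi(x+y)\ge\phi(x)+\phi(y)$ for $x,y\ge0$, and (iii) follows.

To prove \eqref{eq:mgf}, we may assume that $v$ has positive integer coordinates. For $h>0$, we have $L(v)\le L'+L''$, where $L'$ and $L''$ are the passage times for the weights $\min(w_z,h)$ and $(w_z-h)_+$. Let $\beta=\bE[e^{\theta(w_z-h)};w_z>h]$, which tends to $0$ as $h\to\infty$. Fix $h$ so large that $1-\sqrt\beta\ge e^{-\theta\eta/2}$. The block contains at most $\binom{v_1+k-1}{k}\binom{v_2+k-1}{k}$ chains of $k$ sites. Summing over the chains, including the empty one, whose weights all exceed $h$, we get
\[
\bE\,e^{\theta L''}\le\sum_{k\ge0}\binom{v_1+k-1}{k}\binom{v_2+k-1}{k}\beta^k\le(1-\sqrt\beta)^{-v_1-v_2}\le e^{\theta\eta|v|/2}.
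\]
For $2c\le\theta$, Jensen's inequality then gives $\log\bE\,e^{2cL''}\le c\eta|v|$.

The variable $L'$ is a function of at most $|v|$ independent antidiagonals, and changing one of them changes $L'$ by at most $h$. The bounded differences inequality \cite{McD89} says that in this situation $\log\bE\,e^{\lambda(L'-\bE L')}\le\lambda^2h^2|v|/8$. If $ch^2\le2\eta$, this gives $\log\bE\,e^{2cL'}\le2cF(v)+c\eta|v|$. Now \eqref{eq:mgf} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Property~\ref{P3}]
We use Kesten's argument with parallel strips \cite{Kes86}, as do \cite{ABGS25,Ag25}. Let $v=v_U$ and $a<b<F(v)$. Choose an integer $m$ with $mv\ge\one$ and $\bE L(mv)>mb$. Then choose $\lambda>0$ with $\bE\,e^{-\lambda L(mv)}\le e^{-\lambda mb}$. The rectangle $nU$ contains a $k\times k$ array of disjoint blocks of shape $\lfloor mv\rfloor$, where $k=\lfloor n/m\rfloor$.

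Fix an integer $N\ge1$. For $0\le i<N$, let $S_i$ be the sum of the passage times of the blocks in positions $(l,l+i)$, $1\le l\le k-N$. These $N$ sums are independent, and each is at most $nT_n(U)$. By Markov's inequality,
\[
\bP\big(T_n(U)\le a\big)\le\prod_{i=0}^{N-1}\bP(S_i\le na)\le\big(e^{\lambda na-\lambda mb(k-N)}\big)^N=e^{-N\lambda(b-a)n+O(1)} .
\]
Since $N$ is arbitrary, the claim follows.
\end{proof}

\end{document}
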